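\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Primitive extensions of a local field]{On primitive extensions of a local field with given Galois group and discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local fields, primitive extensions, metacyclic linear groups}
\subjclass[2020]{11S15, 11S20}

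\begin{abstract}
Let $K$ be a local field with finite residue field of characteristic $p$. For every $k\ge2$ we list, without repetitions, the Galois groups of the normal closures of the extensions of $K$ of degree $p^k$ having no intermediate field.

For each group and each discriminant we give a closed formula for the number of isomorphism classes of such extensions. When $K$ is $p$-adic, we also give a product formula for the total number of classes with a given group. This count was previously known for $k$ prime and for $k=4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a local field whose residue field has $q$ elements and characteristic $p$. A finite separable extension $L\ne K$ is \emph{primitive} if it has no intermediate field. By its \emph{Galois group} we mean that of its normal closure. Every finite separable extension is a tower of primitive ones, and a primitive extension either is tame of prime degree or has degree $p^k$. In the second case one would like to know which Galois groups occur, how often, and with which discriminants.

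If the Galois group is ignored, the counting problem has a long history. Krasner considered the number of primitive extensions of given degree as early as 1938 \cite{Kr38}, and later counted all extensions of given degree \cite{Kr66}. Serre's mass formula \cite{Se} followed in 1978. The isomorphism classes were enumerated by Hou and Keating \cite{HK} in special cases and by Monge \cite{Mo} in general.

In 2007 Del Corso and Dvornicich \cite{DD} described the extensions of degree $p$ of a $p$-adic field by Kummer theory over a tame extension. With Monge \cite{DDM}, they extended this parametrization to primitive extensions of degree $p^k$, and for $k=2$ they listed the Galois groups and counted the classes belonging to each. Pati did the same for $k$ prime \cite{Pa1} and for $k=4$ \cite{Pa2}. These computations go case by case, and both \cite{DDM} and \cite{Pa1} name the growing number of cases as the obstacle to a general $k$. Dalawat \cite{Da1,Da2} carried the parametrization over to characteristic $p$ and expressed the discriminant of an extension through its parameter. Recently Kl\"uners and M\"uller \cite{KM} found, in characteristic $p$, the asymptotic number of Galois extensions with group $\F_p^k\rtimes C$, where $C$ is cyclic of order prime to $p$.

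Here we answer the three questions for every $k\ge2$ and in both characteristics (Theorem \ref{main}). The Galois groups fall into families indexed by triples of integers $(m,z,r)$, subject to explicit arithmetic conditions. The family $(m,z,r)$ consists of exactly
\[
\gamma=\big[(\Z/g\Z)^\times:\langle p\rangle\big],\qquad g=\gcd(r,\ord_m q),
\]
non-isomorphic groups. If $[K:\Q_p]=n$, each of them belongs to exactly
\[
\frac{\Psi}{k\gamma}\cdot\frac{p^{kn}-1}{p^d-1}
\]
isomorphism classes of extensions, where $d$ is the divisor of $k$ given by \eqref{data} and $\Psi$ is the product over primes \eqref{Psi}. A similar formula gives the number of these classes with any prescribed discriminant.

\subsection*{The basic idea}
From \cite{DDM} we take the following picture. A primitive extension of degree $p^k$ has Galois group $V\rtimes H$, where $V$ is an irreducible representation of the tame Galois group over $\F_p$ and $H$ is its image. Over $\bar\F_p$, the group $H$ is generated by a diagonal matrix $\cT_\alpha$ and a monomial matrix $\cU_\beta$. The difficulty is to decide when two pairs $(\alpha,\beta)$ give isomorphic groups $V\rtimes H$.

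For $k=2$ it is enough to compare the abstract groups $H$ \cite[Lemma 5.1]{DDM}, but this fails for larger $k$. Moreover, an isomorphism need not respect the inertia subgroups, so pairs that look unrelated can give the same group. We show that the linear group $H$ is determined up to conjugacy by three invariants: the order $m$ of its commutator subgroup, the order $z$ of its centre, and the set of determinants of those elements which act on the commutator subgroup as the $q$-th power. The unexpected conjugacies are constructed by an $\ell$-adic fixed point argument. All three invariants can be read off from $(\alpha,\beta)$, and the enumeration then splits into a product over primes.

\medskip
Section \ref{prelim} recalls the tame representations. In Section \ref{corr} we count the extensions attached to one representation. Section \ref{groups} contains the classification of the groups, which is the main new step. The formulas are assembled in Section \ref{count}. Extensions with intermediate fields are not treated here; for those of degree $p^2$ see Caputo \cite{Ca} and Monge \cite{MoT}.

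\section{Notation and preliminaries}\label{prelim}

We write $q=p^{f_K}$ and denote by $G_K$ the absolute Galois group of $K$. In characteristic $0$, we let $e_K$ be the absolute ramification index and put $n=[K:\Q_p]$. In characteristic $p$ we put $e_K=\infty$. We fix $k\ge2$ and set $N=p^k-1$.

Let $\Omega=\bar\F_p$. For $a$ prime to $p$, let $\mu_a$ be the subgroup of order $a$ of $\Omega^\times$. Elements of $\Omega$ are identified with scalar matrices. The letter $\ell$ always denotes a prime, and $a_\ell$ is the $\ell$-part of $a$, whether $a$ is a positive integer or an element of finite order in a group. We write $(a,b)$ for the greatest common divisor of two integers, $\ord_a b$ for the order of $b$ in $(\Z/a\Z)^\times$, and $\varphi$ for Euler's function.

By \cite{Iw}, the Galois group $\Gamma$ of the maximal tame extension of $K$ is the profinite group with generators $\tau,\upsilon$ and the single relation $\upsilon\tau\upsilon^{-1}=\tau^q$, where $\tau$ generates the inertia subgroup. We identify the residue field of this extension with $\Omega$. For a uniformizer $\pi$ of $K$, the residue $\zeta$ of $\tau(\pi^{1/N})/\pi^{1/N}$ is a generator of $\mu_N$. Since wild inertia is a normal pro-$p$ subgroup, every irreducible representation of $G_K$ over $\F_p$ factors through $\Gamma$.

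The rest of this section is essentially contained in \cite[Lemma 3.3 and \S4.1]{DDM}; see also \cite{Da1}. For $\alpha,\beta\in\Omega^\times$ let $s=[\F_q(\alpha):\F_q]$, and define two operators on $\Omega^s$, with basis $x_0,\dots,x_{s-1}$, by
\[
\cT_\alpha x_i=\alpha^{q^i}x_i,\qquad \cU_\beta x_i=x_{i-1}\quad(i>0),\qquad \cU_\beta x_0=\beta x_{s-1}.
\]
Then $\cU_\beta\cT_\alpha\cU_\beta^{-1}=\cT_\alpha^q$, $\cU_\beta^s=\beta$ and $\det\cU_\beta=(-1)^{s-1}\beta$. We obtain a representation $J(\alpha,\beta)$ of $\Gamma$. It is irreducible, because $\cT_\alpha$ has distinct eigenvalues and $\cU_\beta$ permutes its eigenlines cyclically.

\begin{lemma}\label{pairs}
Let $T,U$ be invertible operators that act irreducibly on a finite-dimensional $\Omega$-space and satisfy $UTU^{-1}=T^q$. Let $\alpha$ be an eigenvalue of $T$. Then $T=\cT_\alpha$ and $U=\cU_\beta$ in a suitable basis, for a unique $\beta$.
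\end{lemma}

\begin{proof}
The operator $U^{-1}$ maps the $\alpha$-eigenspace of $T$ into the $\alpha^q$-eigenspace. So the $\alpha$-eigenspace contains an eigenvector $x_0$ of $U^s$, where $s=[\F_q(\alpha):\F_q]$. The vectors $x_i=U^{-i}x_0$, for $0\le i<s$, are independent and span an invariant subspace. They form the required basis, and $\beta=U^s$.
\end{proof}

Thus $J(\alpha,\beta)\cong J(\alpha',\beta')$ if and only if $\beta'=\beta$ and $\alpha'=\alpha^{q^i}$ for some $i$. The irreducible representations $V$ of a finite group over $\F_p$ correspond to the Frobenius orbits of irreducible representations over $\Omega$. The module $V\otimes\Omega$ is the direct sum of the members of the orbit, and if there are $d$ of them, the endomorphism ring of $V$ is $\F_{p^d}$. Let $V(\alpha,\beta)$ correspond to the orbit of $J(\alpha,\beta)$. The Frobenius twist of $J(\alpha,\beta)$ is $J(\alpha^p,\beta^p)$. Hence, with $a=[\F_p(\alpha):\F_p]$,
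\begin{equation}\label{dim}
s=\frac{a}{(a,f_K)},\qquad d=\lcm\big([\F_p(\beta):\F_p],(a,f_K)\big),\qquad \dim V(\alpha,\beta)=sd .
\end{equation}
In particular, \emph{each irreducible representation of dimension $k$ over $\F_p$ comes from exactly $sd=k$ pairs $(\alpha,\beta)$}. The characteristic polynomial of $\tau$ on it is a power of the minimal polynomial of $\alpha$, so $\alpha\in\mu_N$.

\begin{lemma}\label{vanish}
Let $H$ be a finite quotient of $\Gamma$ and let $V$ be an irreducible $\F_p[H]$-module of dimension at least $2$. Then $H^i(H,V)=0$ for all $i\ge0$.
\end{lemma}

\begin{proof}
The group $H$ has a normal subgroup $B$ of order prime to $p$ such that $H/B$ is a $p$-group. A $p$-group cannot act irreducibly on $V$, so the submodule $V^B$ is zero. Therefore $H^i(H,V)=H^i(H/B,V^B)=0$.
\end{proof}

\section{The correspondence theorem and the discriminant}\label{corr}

We need the correspondence of \cite[Theorem 3.2]{DDM} and \cite{Da2} in the following form.

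\begin{theo}\label{corresp}
The isomorphism classes of primitive extensions of $K$ of degree $p^k$ correspond bijectively to the isomorphism classes of pairs $(V,x)$, where $V$ is an irreducible representation of $G_K$ of dimension $k$ over $\F_p$ and $0\ne x\in H^1(G_K,V)$. The Galois group of the extension is $V\rtimes H$, where $H$ is the image of $G_K$ in $GL(V)$.
\end{theo}

\begin{proof}
The classes of extensions correspond to the classes of primitive $G_K$-sets with $p^k$ elements. The permutation group induced on such a set is solvable. By a theorem of Galois it has a unique minimal normal subgroup $V$, which is elementary abelian, regular, and irreducible under conjugation. So the set is canonically a $V$-torsor. Its class $x$ is nonzero because there is no fixed point.

Conversely, let $G$ be the group of affine maps that $G_K$ induces on the torsor of class $x\neq0$. The submodule $G\cap V$ is $0$ or $V$. If it were $0$, then $x$ would be inflated from $H^1(H,V)=0$. Hence $G=V\rtimes H$, which is primitive with minimal normal subgroup $V$. The two constructions are mutually inverse.
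\end{proof}

We write the discriminant exponent of an extension of degree $p^k$ as $N+\eps$ and, following \cite{Da2}, call $\eps$ its \emph{excess}. Put
\[
\mathcal E=\Big\{\eps\in\Z:\ 0<\eps<\frac{pNe_K}{p-1},\ p\nmid\eps\Big\}.
\]
For $\eps\in\mathcal E$, let $O\subseteq\{1,\dots,N\}$ be the set of residues of $\eps,p\eps,p^2\eps,\dots$ modulo $N$, and put
\begin{equation}\label{nu}
\rho=|O|,\qquad Q=q^{k/\rho},\qquad
\nu=\sum_{b\in O}\left(\Big\lceil\frac{\eps-b}{N}\Big\rceil-\Big\lceil\frac{\eps-pb}{pN}\Big\rceil\right).
\end{equation}
The first ceilings count the positive integers below $\eps$ with residue in $O$, and the second ones count those among them that are divisible by $p$. So $\nu$ is the number of elements of $\mathcal E$ below $\eps$ with residue in $O$.

\begin{prop}\label{oneV}
Let $V=V(\alpha,\beta)$ have dimension $k$ and endomorphism ring $\F_{p^d}$.
\begin{enumerate}
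\item[(i)] In characteristic $0$, there are $(p^{kn}-1)/(p^d-1)$ classes of extensions attached to $V$.
\item[(ii)] In both characteristics, every extension attached to $V$ has its excess in $\mathcal E$. For $\eps\in\mathcal E$, the number of classes of excess $\eps$ is $Q^\nu(Q-1)/(p^d-1)$ if $\alpha$ is conjugate to $\zeta^\eps$ over $\F_p$, and is $0$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\Aut_{G_K}(V)=\F_{p^d}^\times$ acts freely on the nonzero cohomology classes. So we count cohomology classes and divide by $p^d-1$.

(i) We have $H^0(G_K,V)=0$, and $H^2(G_K,V)=0$ by local duality. Tate's Euler characteristic formula $|H^1|=|H^0|\,|H^2|\,|V|^n$ \cite[II.5]{SeCG} gives $|H^1(G_K,V)|=p^{kn}$.

(ii) Let $F/K$ be the tame extension cut out by $V$, with group $H$. Its ramification index $e$ is the order of $\alpha$, and we put $e_F=ee_K$. Lemma \ref{vanish}, the inflation-restriction sequence and local class field theory give
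\[
H^1(G_K,V)=\Hom_H(F^\times,V),
\]
where homomorphisms are continuous. If $x\neq0$ corresponds to $L$, then the class field of $x\colon F^\times\to V$ is the normal closure $\tilde L$ of $L$.

Let $\mathfrak p$ be the maximal ideal of $F$. The image under $x$ of each $1+\mathfrak p^i$ is $0$ or $V$. It is $V$ for $i=1$, because $F^\times/(1+\mathfrak p)F^{\times p}$ has order $p$. Let $i$ be the last index for which it is $V$. Then $\tilde L/F$ and $L/K$ are totally ramified, and each of the $N$ nontrivial characters of $\Gal(\tilde L/F)$ has conductor exponent $i+1$. As in \cite{Da2}, we compute the different of $\tilde L/K$ through $F$ and through $L$:
\[
N(i+1)+p^k(e-1)=(e-1)+e(N+\eps).
\]
This gives $\eps=Ni/e$.

Let $X=F^\times/F^{\times p}$ and let $X_i$ be the image of $1+\mathfrak p^i$ in $X$. By \cite[I, (5.7) and (5.8)]{FV}, we have $X_i/X_{i+1}\cong M_i:=\mathfrak p^i/\mathfrak p^{i+1}$ if $p\nmid i$ and $i<pe_F/(p-1)$. All other graded pieces of $X$, including $X/X_1$, have dimension at most $1$. For these other pieces $Y$, Lemma \ref{vanish} applied to a twist of $V$ shows that $\Hom_H(Y,V)=\Ext^1_H(Y,V)=0$.

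The module $M_i\otimes\Omega$ is a sum of lines indexed by the embeddings of the residue field of $F$ in $\Omega$. The group $H$ permutes these lines in $f_K$ orbits, with the inertia subgroup as stabilizer. On each line $\tau$ acts by a conjugate of $\zeta^{Ni/e}$. So $M_i\otimes\Omega$ is a sum of $f_K$ modules induced from characters of a subgroup of order prime to $p$ (compare \cite[\S4.2]{DDM}). It follows that $\Ext^1_H(M_i,V)=0$. By Frobenius reciprocity,
\[
|\Hom_H(M_i,V)|=q^{a(Ni/e)},
\]
where $a(\eps)$ is the multiplicity of $\zeta^\eps$ as an eigenvalue of $\tau$ on $V$.

Since all the groups $\Ext^1$ vanish, the order of $\Hom_H(X/X_{i+1},V)$ is the product of the contributions of the graded pieces. Also $a(\eps)=0$ unless $N/e$ divides $\eps$. Therefore the number of $x$ that are zero or have excess at most $\eps$ is
\[
\prod_{\eps'\in\mathcal E,\ \eps'\le\eps}q^{a(\eps')}.
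\]
Finally, $a(\eps')$ equals $k/[\F_p(\alpha):\F_p]$ if $\zeta^{\eps'}$ is conjugate to $\alpha$, and $0$ otherwise. Subtracting the products for $\eps$ and $\eps-1$ gives (ii).
\end{proof}

\section{The structure of the Galois groups}\label{groups}

\subsection{A normal form}
Let $m,z$ be positive integers prime to $p$. We put $c=\prod_{\ell\mid m}(q-1)_\ell$ and assume that $c\mid z$. We then define
\begin{equation}\label{data}
\begin{gathered}
t=mc,\qquad s=\ord_t q,\qquad u=\ord_m q,\\
d=\lcm\big(\ord_z p,\,(\ord_t p,f_K)\big),\\
w=\lcm\Big(\frac{z}{(z,s)},\ \frac{t}{(t,\,1+q+\dots+q^{s-1})}\Big),\qquad h=\frac zw .
\end{gathered}
\end{equation}
Note that $(t,q-1)=c$ and $u\mid s$. The second number in the definition of $w$ divides $c$, because $t\mid q^s-1$. So $h$ is an integer, and it divides $(z,s)$.

Let $\xi$ be a generator of $\mu_t$. The diagonal group $A=\langle\cT_\xi\rangle\mu_z\subset GL_s(\Omega)$ does not depend on $\xi$. For $\beta\in\mu_z$ we put
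\[
H(m,z,\beta)=\langle A,\cU_\beta\rangle\subset GL_s(\Omega).
\]

\begin{lemma}\label{normal}
Let $H=H(m,z,\beta)$.
\begin{enumerate}
\item[(i)] The group $H$ has order $mzs$ and centre $\mu_z$. Its commutator subgroup is $\langle\cT_\xi^{q-1}\rangle$, of order $m$. Moreover $\det A=\mu_w$.
\item[(ii)] Up to conjugacy, $H$ depends only on $m$, $z$ and $\beta^w\in\mu_h$.
\item[(iii)] Let $\alpha,\beta\in\Omega^\times$ be arbitrary and let $e$ be the order of $\alpha$. Then $\langle\cT_\alpha,\cU_\beta\rangle=H(m,z,\beta)$, where
\begin{equation}\label{mz}
m=\frac{e}{(e,q-1)},\qquad z=\lcm\big((e,q-1),\ord\beta\big).
\end{equation}
The numbers $s,d$ of \eqref{dim} agree with those of \eqref{data}.
\item[(iv)] Suppose that $H=\langle T_1,U_1\rangle\mu_z$ and $U_1T_1U_1^{-1}=T_1^q$. Then $U_1^s\in\mu_z$, and $H$ is conjugate to $H(m,z,U_1^s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $H$ is the disjoint union of the cosets $A\,\cU_\beta^i$ for $0\le i<s$, and $A$ is its diagonal subgroup. The matrix $\cT_\xi^i$ is scalar exactly when $m\mid i$, and $\langle\cT_\xi^m\rangle=\mu_c\subseteq\mu_z$. Hence $|A|=mz$ and the scalars in $H$ form $\mu_z$. They form the centre, by Schur's lemma. The commutator of $\cU_\beta$ and $\cT_\xi$ is $\cT_\xi^{q-1}$, which generates a normal subgroup of order $t/c=m$. Finally, $\det A$ is generated by the $s$-th powers in $\mu_z$ and by $\xi^{1+q+\dots+q^{s-1}}$.

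(ii) For $x\in A$, the matrix $x\,\cU_\beta$ has the same shape as $\cU_\beta$, and the product of its nonzero entries is $\beta\det x$. A diagonal matrix therefore conjugates it to $\cU_{\beta\det x}$, while centralizing $A$. Now use $\det A=\mu_w$.

(iii) The primes $\ell$ with $\alpha_\ell\notin\F_q$ are those dividing $m$, and for them $e_\ell=m_\ell(q-1)_\ell$. So we can write uniquely
\begin{equation}\label{split}
\alpha=\xi\alpha_0,\qquad \ord\xi=t,\qquad \alpha_0\in\mu_{(q-1)/c}.
\end{equation}
Then $\F_q(\alpha)=\F_q(\xi)$, and $\cT_\alpha=\alpha_0\cT_\xi$ with factors of coprime orders. Thus $\langle\cT_\alpha,\cU_\beta\rangle=\langle\cT_\xi,\alpha_0,\cU_\beta\rangle$. This group contains $\langle\mu_c,\alpha_0,\beta\rangle=\mu_z$, so it equals $H(m,z,\beta)$.

The $i$-th Frobenius twist of $J(\alpha,\beta)$ is isomorphic to $J(\alpha,\beta)$ if and only if the $p^i$-th power map fixes $\alpha_0$ and $\beta$, and $p^i$ is a power of $q$ modulo $t$. The last condition means $(\ord_tp,f_K)\mid i$, and it implies $p^i\equiv1\pmod c$. Given this, the first two conditions mean $p^i\equiv1\pmod z$. So the two values of $d$ agree.

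(iv) The group $\langle T_1,U_1\rangle$ is irreducible. By Lemma \ref{pairs} and (iii), $U_1^s$ is a scalar and $\langle T_1,U_1\rangle$ is conjugate to some $H(m_1,z_1,U_1^s)$. Comparing commutator subgroups and scalars gives $m_1=m$ and $z_1\mid z$. It remains to multiply by $\mu_z$.
\end{proof}

\subsection{Conjugacy and isomorphism}
\begin{theo}\label{conj}
Let $H=H(m,z,\beta)$ and $\tilde H=H(\tilde m,\tilde z,\tilde\beta)$. If these groups are isomorphic, then $m=\tilde m$ and $z=\tilde z$. Assume these equalities, and put $\eta=\beta^w$ and $\tilde\eta=\tilde\beta^w$.
\begin{enumerate}
\item[(i)] The groups are conjugate in $GL_s(\Omega)$ if and only if $\tilde\eta=\eta^j$ for some $j$ with $(j,s)=1$ and $j\equiv1\pmod u$.
\item[(ii)] They are isomorphic if and only if $\eta$ and $\tilde\eta$ have the same order.
\end{enumerate}
\end{theo}

A metacyclic group may have several cyclic normal subgroups with cyclic quotient. This is a familiar issue in the theory of abstract metacyclic groups \cite{He,Si}, and it is the source of the conjugacies in the next lemma.

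\begin{lemma}\label{key}
Let $\ell$ be a prime. Let $j$ be prime to $s$ and congruent to $1$ both modulo $u$ and modulo $s/s_\ell$. Then $H(m,z,\beta)$ is conjugate to $H(m,z,\beta^j)$.
\end{lemma}

\begin{proof}
Since $\beta^s\in\mu_w$, only the class of $j$ modulo $s$ matters, by Lemma \ref{normal}(ii). This class is $1$ if $s_\ell=u_\ell$ or $s_\ell\le2$. So assume $s_\ell>u_\ell$ and $s_\ell>2$. Let $v$ be the $\ell$-adic valuation.

\smallskip
\emph{Step 1: valuations.} For each prime $\lambda\mid m$, the quotient $\ord_{t_\lambda}q/\ord_{m_\lambda}q$ is a power of $\lambda$. Hence
\begin{equation}\label{away}
(\ord_{t/t_\ell}q)_\ell\ \text{ divides }\ u_\ell .
\end{equation}
As $s_\ell>u_\ell$, we must have $t_\ell\ne m_\ell$. So $\ell$ divides both $m$ and $q-1$, and $\ord_{t_\ell}q=s_\ell$.

If $\ell=2$, then $q^{u_2}\equiv1\pmod 4$. Indeed, when $q\equiv3\pmod4$, the inequality $s_2>2$ forces $2m_2=t_2\ge16$, so that $4\mid m$ and $u$ is even. For every $\ell$, therefore, $v(q^y-1)-v(y)$ has a constant value $\kappa$ on the nonzero $y\in u_\ell\Z_\ell$. Taking $y=s_\ell/\ell$ and $y=s_\ell$ gives $v(s)-1+\kappa<v(t)\le v(s)+\kappa$. Thus
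\begin{equation}\label{lte}
v(q^y-1)=v(y)+\kappa\quad(y\in u_\ell\Z_\ell),\qquad\kappa=v(t)-v(s).
\end{equation}
In particular $v(q^s-1)=v(t)$. It follows that $v(1+q+\dots+q^{s-1})=v(m)$, and so $c_\ell\mid w$.

The prime-to-$\ell$ part of $\beta^{j-1}$ lies in $\mu_w$, because $s/s_\ell$ divides $j-1$. If $\beta_\ell\in\mu_{c_\ell}$, then $\beta^{j-1}\in\mu_w$ and we are done. We may therefore assume that $\mu_{c_\ell}\subseteq\langle\beta_\ell^\ell\rangle$.

\smallskip
\emph{Step 2: the $\ell$-parts of the generators.} Write $T=\cT_\xi=aT'$ and $U=\cU_\beta=bU'$, where $a=T_\ell$ and $b=U_\ell$. The matrix $U$ acts on $\langle a\rangle$ by an automorphism of $\ell$-power order. Hence $U'$ commutes with $a$, and $bab^{-1}=a^q$. By \eqref{away}, $b^{u_\ell}$ commutes with $T'$.

We have $b^s=\beta_\ell$, while $a^{m_\ell}$ is a scalar in $\mu_{c_\ell}$. So there is an integer $E$ with
\[
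a^{m_\ell}=b^E,\qquad v(E)\ge v(s)+1 .
\]
After changing $j$ modulo $s$, we may also assume that $j>0$ and that $j\equiv1$ modulo the order of $U'$.

\smallskip
\emph{Step 3: a fixed point.} For $y\in u_\ell\Z_\ell$ put
\[
S(y)=\sum_{i=0}^{q-1}q^{iy},\qquad \Phi(y)=\frac{E}{(q-1)m_\ell}\,\big(q^j-S(y)\big).
\]
The constant factor in $\Phi$ has valuation at least $v(s)+1-v(t)=1-\kappa$. Since $q^j-S(y)=q(q^{j-1}-1)-\sum_i(q^{iy}-1)$, formula \eqref{lte} gives
\[
v\big(q^j-S(y)\big)\ge v(u)+\kappa=v(q^u-1)\ge v(m).
\]
It also gives $v(S(y)-S(y'))\ge v(y-y')+\kappa$. Hence $\Phi$ maps $u_\ell\Z_\ell$ into itself and is a contraction.

Let $y$ be its fixed point. Then $x=(q^j-S(y))/m_\ell$ lies in $\Z_\ell$, and $Ex=(q-1)y$. In the finite $\ell$-group $\langle a,b\rangle$ we obtain $a^{q^j-S(y)}=b^{(q-1)y}$. Consequently
\begin{equation}\label{newrel}
(ab^y)^q=a^{S(y)}b^{qy}=a^{q^j}b^y=b^j(ab^y)b^{-j}.
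\end{equation}

\smallskip
\emph{Step 4: new generators.} Put $T_1=ab^yT'=Tb^y$ and $U_1=U^j=b^jU'$. The element $ab^y$ commutes with $T'$ and with $U'$. By \eqref{away} and the hypotheses on $j$, the number $\ord_{t/t_\ell}q$ divides $j-1$, so $U_1T'U_1^{-1}=(T')^q$. Together with \eqref{newrel}, this yields $U_1T_1U_1^{-1}=T_1^q$.

Since $j$ is prime to the order of $U$, we have $\langle U_1\rangle=\langle U\rangle$, and so $\langle T_1,U_1\rangle=\langle T,U\rangle$. As $U_1^s=\beta^j$, Lemma \ref{normal}(iv) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
The first assertion follows from Lemma \ref{normal}(i).

(i) By the Chinese remainder theorem, any $j$ as in the statement is congruent modulo $s$ to a product of integers to which Lemma \ref{key} applies. With Lemma \ref{normal}(ii), this shows that the condition is sufficient.

For the converse, consider the conjugacy invariant
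\[
\Delta(H)=\{\det y:\ y\in H,\ \ yxy^{-1}=x^q\ \text{for all }x\in[H,H]\}.
\]
The elements $y$ in question form the cosets $A\,\cU_\beta^j$ with $j\equiv1\pmod u$. So $\Delta(H)$ is the union of the corresponding cosets $\delta^j\mu_w$, where $\delta=(-1)^{s-1}\beta$. Note that $\delta^s\in\mu_w$. Define $\tilde\delta$ in the same way.

If $\Delta(H)=\Delta(\tilde H)$, the classes of $\delta$ and $\tilde\delta$ in $\Omega^\times/\mu_w$ are powers of each other. They therefore have the same order $b$, which divides $s$. Moreover $\tilde\delta\in\delta^j\mu_w$ with $j\equiv1\pmod u$ and $(j,b)=1$. Changing $j$ modulo $\lcm(u,b)$, we can make it prime to $s$. Then $(-1)^{(s-1)j}=(-1)^{s-1}$, so $\tilde\beta\in\beta^j\mu_w$. This says that $\tilde\eta=\eta^j$.

(ii) If the orders agree, then $\tilde\eta=\eta^j$ for some $j$ prime to $mz$. The automorphism $x\mapsto x^j$ of $A$ extends, by $\cU_\beta\mapsto\cU_{\beta^j}$, to an isomorphism of $H$ onto $H(m,z,\beta^j)$. The latter group is conjugate to $\tilde H$.

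Conversely, an isomorphism $\iota\colon H\to\tilde H$ restricts to an automorphism of $\mu_z$. Apply Lemma \ref{normal}(iv) to $\iota(\cT_\xi)$ and $\iota(\cU_\beta)$. It shows that $\tilde H$ is conjugate to $H(m,z,\iota(\beta))$. By (i), $\tilde\eta$ has the same order as $\iota(\beta)^w=\iota(\eta)$, hence the same order as $\eta$.
\end{proof}

We now pass to the affine groups. Given $\eta\in\mu_h$, choose $\beta\in\mu_z$ with $\beta^w=\eta$, and let $H=H(m,z,\beta)$. Let $V$ be the irreducible $\F_p[H]$-module for which $V\otimes\Omega$ contains the natural module $\Omega^s$. We define
\[
G(m,z,\eta)=V\rtimes H .
\]
Up to isomorphism this group does not depend on the choice of $\beta$. Frobenius twists of a representation have the same kernel. So, by Theorem \ref{corresp} and Lemma \ref{normal}(iii), every extension attached to $V(\alpha,\beta)$ has Galois group $G(m,z,\beta^w)$, with $m,z$ given by \eqref{mz}.

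\begin{corollary}\label{affine}
We have $G(m,z,\eta)\cong G(\tilde m,\tilde z,\tilde\eta)$ if and only if $m=\tilde m$, $z=\tilde z$, the elements $\eta,\tilde\eta$ have the same order $r$, and $\eta^{r/(r,u)}$ is conjugate to $\tilde\eta^{r/(r,u)}$ over $\F_p$. Thus, for fixed $m,z$ and $r\mid h$, the elements $\eta$ of order $r$ give exactly
\begin{equation}\label{gamma}
\gamma=\frac{\varphi((r,u))}{\ord_{(r,u)}p}
\end{equation}
groups, and each group comes from $\varphi(r)/\gamma$ values of $\eta$.
\end{corollary}

\begin{proof}
The module $V$ is faithful and irreducible, so it is the only minimal normal subgroup of $V\rtimes H$. Hence $V\rtimes H\cong\tilde V\rtimes\tilde H$ if and only if some isomorphism $H\to\tilde H$ pulls $\tilde V$ back to $V$. This means that it pulls the natural module of $\tilde H$ back to a Frobenius twist of the natural module of $H$. Such an isomorphism exists if and only if $\tilde H$ is conjugate to $H(m,z,\beta^{p^i})$ for some $i$.

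Both $r$ and $u$ divide $s$. By the Chinese remainder theorem, the exponents $j$ of Theorem \ref{conj}(i) reduce modulo $r$ onto the units congruent to $1$ modulo $(r,u)$. The assertions follow.
\end{proof}

\section{Extensions with prescribed Galois group and discriminant}\label{count}

The \emph{type} of a pair $(\alpha,\beta)$ is the triple $(m,z,r)$, where $m,z$ are given by \eqref{mz} and $r$ is the order of $\beta^w$. It remains to count the pairs of each type.

With the notation \eqref{data}, call a triple $(m,z,r)$ of positive integers prime to $p$ \emph{admissible} if
\begin{equation}\label{adm}
c\mid z,\qquad sd=k,\qquad r\mid h,\qquad r_\ell=h_\ell\ \text{ whenever }z_\ell\nmid q-1 .
\end{equation}
These conditions imply that $m$ and $z$ divide $p^k-1$. For an admissible triple we put
\begin{equation}\label{Psi}
\Psi=\varphi(t)\prod_{\ell\mid z}\psi(\ell),
\end{equation}
where
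\[
\psi(\ell)=\begin{cases}
\varphi(z_\ell)\,(q-1)_\ell/c_\ell&\text{if }z_\ell\nmid q-1,\\
w_\ell\,\varphi(r_\ell)&\text{if }z_\ell\mid q-1,\ \ell\mid m,\\
z_\ell^2\,(1-\ell^{-2})&\text{if }z_\ell\mid q-1,\ \ell\nmid m,\ h_\ell=1,\\
z_\ell\,\varphi(z_\ell)&\text{if }z_\ell\mid q-1,\ \ell\nmid m,\ r_\ell=h_\ell>1,\\
w_\ell\,\varphi(r_\ell)\,\varphi(z_\ell)&\text{if }z_\ell\mid q-1,\ \ell\nmid m,\ r_\ell<h_\ell .
\end{cases}
\]
For a divisor $e$ of $N$, let $e_0=(e,q-1)$. If $e=me_0$, $e_0\mid z$, and $r_\ell=h_\ell$ for all $\ell\mid z/e_0$, we put
\begin{equation}\label{B}
B(e)=\prod_{\ell\,\mid\, z/e_0}\varphi(z_\ell)\prod_{\ell\,\nmid\, z/e_0}w_\ell\,\varphi(r_\ell).
\end{equation}
Otherwise we put $B(e)=0$.

\begin{lemma}\label{paircount}
If $\dim V(\alpha,\beta)=k$, the type of $(\alpha,\beta)$ is admissible. An admissible triple is the type of exactly $\Psi$ pairs, and of exactly $B(e)$ pairs with a given first entry of order $e$. In both counts, $\beta^w$ takes each value of order $r$ equally often.
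\end{lemma}

\begin{proof}
For $j$ prime to $z$, the map $(\alpha,\beta)\mapsto(\alpha,\beta^j)$ permutes the pairs of type $(m,z,r)$. This proves the last assertion.

The first three conditions in \eqref{adm} follow from Lemma \ref{normal}. By \eqref{split}, a pair of type $(m,z,r)$ amounts to a generator $\xi$ of $\mu_t$, together with $\alpha_0\in\mu_{(q-1)/c}$ and $\beta\in\mu_z$ such that
\[
\langle\mu_c,\alpha_0,\beta\rangle=\mu_z,\qquad \ord\beta^w=r.
\]
There are $\varphi(t)$ choices for $\xi$, and the other conditions can be checked one prime at a time. For $\ell\nmid z$, the $\ell$-parts of $\alpha_0$ and $\beta$ are trivial. Let $\ell\mid z$. The condition on the order is satisfied by $w_\ell\varphi(r_\ell)$ elements $\beta_\ell\in\mu_{z_\ell}$. The generators of $\mu_{z_\ell}$ give $r_\ell=h_\ell$, and if $h_\ell>1$ no other elements do.

If $z_\ell\nmid q-1$, then $\beta_\ell$ must be a generator. This gives the last condition in \eqref{adm}. The $\ell$-part of $\alpha_0$ is then arbitrary, with $(q-1)_\ell/c_\ell$ choices.

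If $z_\ell\mid q-1$ and $\ell\mid m$, then $z_\ell=c_\ell$, and only the condition on the order remains.

If $z_\ell\mid q-1$ and $\ell\nmid m$, the $\ell$-parts of $\alpha_0$ and $\beta$ must together generate $\mu_{z_\ell}$. For $h_\ell=1$ there is no further condition, and we get $z_\ell^2(1-\ell^{-2})$ choices. For $r_\ell=h_\ell>1$, the element $\beta_\ell$ is any generator and $(\alpha_0)_\ell$ is any element of $\mu_{z_\ell}$. For $r_\ell<h_\ell$, the element $\beta_\ell$ is not a generator, so $(\alpha_0)_\ell$ must be one. In every case we find $\psi(\ell)$ choices.

Now fix $\alpha$ of order $e$. The equations \eqref{mz} say that $e=me_0$, that $e_0\mid z$, that $\beta\in\mu_z$, and that $\beta_\ell$ generates $\mu_{z_\ell}$ for each $\ell\mid z/e_0$. Adding the condition on the order of $\beta^w$ gives $B(e)$ choices.
\end{proof}

We can now state the classification in full.

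\begin{theo}\label{main}
Let $K$ be a local field with residue field $\F_q$ of characteristic $p$, and let $k\ge2$.
\begin{enumerate}
\item[(i)] The Galois groups of the primitive extensions of $K$ of degree $p^k$ are exactly the groups $G(m,z,\eta)$, where $(m,z,r)$ satisfies \eqref{adm} and $\eta\in\Omega^\times$ has order $r$. Different triples give non-isomorphic groups. Each triple gives exactly $\gamma$ groups, all of order $p^kmzs$, where $\gamma$ is given by \eqref{gamma}.
\item[(ii)] Let $G$ be one of these groups. If $[K:\Q_p]=n$, the number of isomorphism classes of primitive extensions of degree $p^k$ with Galois group $G$ is
\[
\cG(G)=\frac{\Psi}{k\gamma}\cdot\frac{p^{kn}-1}{p^d-1}.
\]
\item[(iii)] In either characteristic, let $\cG(G,\eps)$ be the number of such classes with discriminant exponent $p^k-1+\eps$. It is zero unless $\eps\in\mathcal E$. For $\eps\in\mathcal E$, with $\rho,Q,\nu$ as in \eqref{nu},
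\[
\cG(G,\eps)=\frac{\rho}{k\gamma}\cdot B\Big(\frac{p^k-1}{(p^k-1,\eps)}\Big)\cdot\frac{Q^\nu(Q-1)}{p^d-1}.
\]
\end{enumerate}
\end{theo}

\begin{proof}
Every irreducible $V$ of dimension $k$ has an extension attached to it. In characteristic $0$ this follows from Proposition \ref{oneV}(i). In characteristic $p$ it follows from Proposition \ref{oneV}(ii), since $\mathcal E$ meets every class modulo $N$. As $\Psi>0$, part (i) is a consequence of Lemma \ref{paircount} and Corollary \ref{affine}.

By the same two results, $G$ comes from exactly $\Psi/\gamma$ pairs $(\alpha,\beta)$, hence from $\Psi/(k\gamma)$ representations $V$. Proposition \ref{oneV}(i) gives (ii).

The element $\zeta^\eps$ has $\rho$ conjugates over $\F_p$, all of order $e=N/(N,\eps)$. So $G$ comes from $\rho B(e)/\gamma$ pairs in which $\alpha$ is conjugate to $\zeta^\eps$. This condition on $\alpha$ depends only on $V(\alpha,\beta)$, so these pairs account for $\rho B(e)/(k\gamma)$ representations. Proposition \ref{oneV}(ii) gives (iii).
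\end{proof}

\begin{corollary}
Let $K$ have characteristic $p$, and let $G$ be as in Theorem \ref{main}. Then
\[
\sum_{\eps>0}\cG(G,\eps)X^\eps=\frac{\sum_{0<\eps<pN}\cG(G,\eps)X^\eps}{1-q^{k(p-1)}X^{pN}},
\]
and the numerator is nonzero. In particular, the number of classes with group $G$ and discriminant exponent at most $x$ has exact order of magnitude $q^{k(p-1)x/(p(p^k-1))}$ as $x\to\infty$.
\end{corollary}

\begin{proof}
Replacing $\eps$ by $\eps+pN$ increases $\nu$ by $(p-1)\rho$ and changes nothing else in Theorem \ref{main}(iii). The series is nonzero by Theorem \ref{main}(i).
\end{proof}

When $H$ is cyclic, this growth rate agrees with the one found in \cite{KM} for the normal closures.

For a $p$-adic field, the total number of classes follows from \eqref{dim} and Proposition \ref{oneV}(i) alone. Let $P_b(y)$ be the number of nonzero elements of $\Omega$ of degree $b$ over $\F_y$. Sorting the pairs by $a=[\F_p(\alpha):\F_p]$, we find that the total is
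\[
\frac{p^{kn}-1}{k}\sum_{ab=k}\frac{P_a(p)\,P_b\big(p^{(a,f_K)}\big)}{p^{(a,f_K)b}-1}.
\]
For $k=2$ this is $p(p^2+p-2)(p^{2n}-1)/(2(p+1))$, as in \cite{DDM}.

We end with some examples. For $K=\Q_3$ and $k=2$, the admissible triples are $(1,4,1)$, $(1,8,1)$, $(2,2,1)$, $(2,2,2)$ and $(4,2,1)$. They give $2$, $4$, $4$, $4$ and $16$ classes, which add up to the $30$ primitive nonic fields of \cite{JR}. For $K=\Q_2$ and $k=6$ there are eight groups and $636$ classes:
\[
\begin{array}{c|cccccccc}
m&1&1&1&3&7&9&21&63\\
z&9&21&63&7&3&1&1&1\\
r&1&1&1&1&3&1&1&1\\ \hline
|H|&9&21&63&42&63&54&126&378\\
\cG(G)&1&2&6&18&42&63&126&378
\end{array}
\]

The field $\Q_7$ shows both phenomena mentioned in the introduction. For $k=3$, the triple $(19,3,3)$ has $\gamma=2$. It gives two non-isomorphic groups $\F_7^3\rtimes H$ with the same abstract complement $H$ of order $171$, and each occurs for $1026$ classes. For $k=9$, the triple $(3,9,3)$ again has two values of $\eta$ which are not conjugate over $\F_7$. But now $u=1$, and by Lemma \ref{key} they give the same group. It occurs for $4(7^6+7^3+1)$ classes.

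\end{document}
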